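\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ex}[thm]{Example}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Pj}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Einv}{E_{\mathrm{inv}}}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}

\title[Flat extensions and the Mendson--Pereira conjecture]{Flat extensions of partial connections and the Mendson--Pereira conjecture}
\author{Claude}
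\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to arbitrary codimension Fazoli's description of flat meromorphic extensions of partial connections by transverse jets. We then prove the Mendson--Pereira conjecture: a codimension one foliation on $\Pj^n$, $n\ge3$, without global foliated $1$-forms is a rational foliation. The same holds on smooth complete intersections. The proof bounds the discriminant of the first transverse jet of the Bott connection, by means of an arithmetic study of separatrices and the Hodge index theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Transverse jets and flat extensions}
Let $\F$ be a possibly singular foliation on a smooth complex variety $X$. We write $T_\F$, $\Omega^1_\F=T_\F^*$ and $N_\F^*$ for its tangent, cotangent and conormal sheaves. To a flat partial connection $\nabla$ on a reflexive sheaf $\E$, Fazoli \cite{F} attaches the sheaves of \emph{transverse jets} $\J^k_{X/\F}(\nabla)\subset\J^k_X(\E)$. They are reflexive and carry flat partial connections. Where $\F$ is smooth and $\E$ is locally free, they are generated by the $k$-jets of flat sections, and these jets are flat.

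Let $D\ge0$ be a divisor. The main theorem of \cite{F} identifies the meromorphic connections $\widehat\nabla$ with poles on $D$ that extend $\nabla$ with the meromorphic splittings
\[
\sigma=d^1-\widehat\nabla:\E(-D)\to\J^1_{X/\F}(\nabla)
\]
of the projection to $\E$. When $\F$ has codimension one and $D$ is invariant, it identifies flat extensions with horizontal splittings. Both restrictions can be dropped. Call $\sigma$ \emph{holonomic} if, at general points, $\J^1_X(\sigma)\circ\sigma$ takes values in $\J^2_{X/\F}(\nabla)\subset\J^1_X(\J^1_X(\E))$.

\begin{THM}\label{A}
For $\F$ of any codimension and any $D\ge0$, the flat extensions of $\nabla$ with poles on $D$ correspond exactly to the holonomic splittings. A holonomic splitting is horizontal and has poles only on the invariant components of $D$. Horizontal splittings are holonomic in codimension one, and this fails in every higher codimension.
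\end{THM}

This is an elementary transverse form of the classical description of curvature by iterated jets. The substantial question is whether flat extensions exist. Our main result answers it in the situation of \cite[Section 5]{F}.

\subsection{The Mendson--Pereira conjecture}
Suppose that $\F$ has codimension one, let $\nabla_B$ be the Bott connection on $N_\F^*$, and put $\J_\F=\J^1_{X/\F}(\nabla_B)$. There is an exact sequence of flat partial connections
\begin{equation}\label{E:jet}
0\to (N_\F^*)^{\otimes2}\to\J_\F\to N_\F^*,
\end{equation}
whose last arrow is surjective on the smooth locus of $\F$.

Mendson and Pereira conjectured that a codimension one foliation on $\Pj^n$, $n\ge3$, with $H^0(\Omega^1_\F)=0$ is a rational foliation (see \cite[Conjecture 12.1]{MP} and \cite[Section 1.4]{F}). They proved this when $\F$ has two invariant hypersurfaces. With one invariant hypersurface, they showed that $\F$ is virtually transversely additive. Fazoli obtained these two conclusions assuming, respectively, that $\J_\F$ decomposes as a partial connection and that $\J_\F$ is not stable. He also reformulated the conjecture as the decomposability of $\J_\F$ \cite[Conjecture 5.7]{F}. Recently Liu \cite{L2} proved that transversely affine foliations which are $p$-closed for almost all $p$ are algebraically integrable. Each of these results starts from some additional structure. We prove the conjecture, in both formulations, with no additional hypothesis.

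\begin{THM}\label{B}
Let $X$ be a projective space or a smooth complete intersection, of dimension at least three. Let $\F$ be a codimension one foliation on $X$ with $H^0(X,\Omega^1_\F)=0$. Then there are $F_i\in H^0(X,\OO(d_i))$, $i=1,2$, defining distinct prime divisors $D_i$, such that $N_\F=\OO(d_1+d_2)$ and $\F$ is defined by
\[
d_1F_1\,dF_2-d_2F_2\,dF_1 .
\]
Moreover, $\J_\F\simeq N_\F^*(-D_1)\oplus N_\F^*(-D_2)$ as flat partial connections.
\end{THM}

This is the sense in which $\F$ is rational. The definition in \cite[Section 5.2]{F} also asks that $D_1$ and $D_2$ be transverse, but this cannot be required (Example \ref{Ex}).

\subsection{\texorpdfstring{$p$}{p}-closed foliations on threefolds}
A foliation is \emph{$p$-closed for almost all $p$} if it has a model over a finitely generated subring of $\C$ whose reductions modulo all maximal ideals are closed under $p$-th powers. This property is birationally invariant. Theorem \ref{B} is deduced from the following result.

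\begin{THM}\label{Cthm}
Let $\F$ be a codimension one foliation on a smooth projective threefold $X$, both defined over $\Qb$. If $\F$ is $p$-closed for almost all $p$, then at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\F$ has an invariant algebraic surface;
\item through a general point of $X$ passes an algebraic curve tangent to $\F$;
\item $\big(4c_2(\J_\F)-c_1(\J_\F)^2\big)\cdot H\le0$ for every ample divisor $H$.
\end{enumerate}
\end{THM}

Conditions (a) and (b) form the alternative conjectured by Brunella for foliations on $\Pj^3$. We do not prove that conjecture, nor the algebraic integrability of $p$-closed foliations in general.

\subsection{Structure of the paper}
Section \ref{S2} proves Theorem \ref{A}. Section \ref{S3} describes the separatrices of a $p$-closed foliation after reduction of singularities. Section \ref{S4} gives an analytic criterion for a nodal curve to move. It is used in Section \ref{S5} to show that, unless (a) or (b) holds, the compact curve of each separatrix is negative definite. Section \ref{S6} deduces (c) from this negativity. Section \ref{S7} proves Theorem \ref{B}.

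\section{Flat extensions in arbitrary codimension}\label{S2}

\begin{proof}[Proof of Theorem \ref{A}]
Outside a subset of codimension two, there are local coordinates in which $x_1,\dots,x_q$ define $\F$, and there is a flat frame of $\E$. An extension of $\nabla$ reads $\widehat\nabla=d+\sum A_i\,dx_i$, with $A_i=0$ for $i>q$. The jet $\sigma(e)$ has value $e$ and derivatives $-A_ie$. Thus $\sigma$ is horizontal if and only if $\de_kA_i=0$ for all $k>q$.

The iterated jet $\J^1_X(\sigma)(\sigma(e))$ has both sets of first derivatives equal to $-A_ie$, and second derivatives $(A_iA_k-\de_kA_i)e$. It is a $2$-jet exactly when the latter are symmetric in $i$ and $k$, which is the flatness of $\widehat\nabla$. In that case they vanish as soon as one index exceeds $q$. Hence the $2$-jet is transverse and $\sigma$ is horizontal. The $A_i$ then depend only on $x_1,\dots,x_q$, so their poles are invariant.

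For $q=1$, horizontality is the whole symmetry condition. For $q\ge2$, the connection $d+x_1dx_2$ on $\OO$ is not flat, although its splitting is horizontal.
\end{proof}

\section{Separatrices of \texorpdfstring{$p$}{p}-closed foliations}\label{S3}

In Sections \ref{S3}, \ref{S5} and \ref{S6}, the pair $(X,\F)$ satisfies the hypotheses of Theorem \ref{Cthm}.

\subsection{Reduction of singularities}
The existence of first integrals at $p$-closed simple singularities is known \cite[Corollary 1.7]{L1}. We include an argument for the form we need.

\begin{prop}\label{P:model}
There is a birational morphism $\pi:Y\to X$ over $\Qb$, with $Y$ smooth and projective, whose exceptional set $E$ is a simple normal crossing divisor, and which has the following property. Let $\G=\pi^*\F$, and let $\Einv$ be the union of the invariant components of $E$. At each point of $Y$ there are holomorphic coordinates, an integer $\tau\in\{1,2,3\}$ and positive integers $m_i$ with no common factor, such that $z_1^{m_1}\cdots z_\tau^{m_\tau}$ is a first integral of $\G$ and $\Einv$ is either $\{z_1\cdots z_\tau=0\}$ or $\{z_1\cdots z_{\tau-1}=0\}$.
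\end{prop}

\begin{proof}
Cano's theorem \cite{Ca} gives a composition $\pi$ of blow-ups over $\C$ after which all points are simple and adapted to $E$. In suitable formal coordinates, $\Einv$ is then as in the statement, and $N^*_\G$ is generated by $z_1\cdots z_\tau$ times one of
\[
\text{(i)}\ \sum_{i=1}^\tau\lambda_i\frac{dz_i}{z_i},\qquad\quad
\text{(ii)}\ \sum_{i=1}^kp_i\frac{dz_i}{z_i}+\psi(z_1^{p_1}\cdots z_k^{p_k})\sum_{i=2}^\tau\lambda_i\frac{dz_i}{z_i}.
\]
In (i), no nontrivial combination of the $\lambda_i$ with nonnegative integer coefficients vanishes. In (ii), $1\le k\le\tau$, the $p_i$ are positive integers and $\psi(0)=0$. Put $p_i=0$ for $i>k$.

Let $\mathfrak g_n\subset\operatorname{End}(\OO/\mathfrak m^n)$ be the image of the tangent vector fields that vanish at the point. Algebraic and formal fields have the same image, so almost all reductions of $\mathfrak g_n$ are closed under $p$-th powers. For $M\in\mathfrak g_n$, in almost every reduction some $M^{p^f}$ is the semisimple part of $M$. Hence $\mathfrak g_n$ is closed under Jordan decomposition. In case (ii), apply this to the tangent fields
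\[
(p_1z_i\de_i-p_iz_1\de_1)-\lambda_i\psi\,z_1\de_1,\qquad 2\le i\le\tau .
\]
The nilpotent part $\lambda_i\psi z_1\de_1$ is tangent to $\G$ to every order, so $\lambda_i\psi=0$. Then $k=\tau$ and we are in case (i). There, the hyperplane $\sum a_i\lambda_i=0$ of diagonal linear parts is stable under $p$-th powers in almost all reductions. By Kronecker's theorem the ratios $\lambda_i/\lambda_1$ are rational, hence positive. Thus $\G$ has a formal monomial first integral. By Mattei and Moussu \cite{MM}, an invertible formal function of it converges, and this function is a monomial in holomorphic coordinates.

Finally, a point is simple when it is pre-simple, which is an algebraic condition on the $1$-jet of the logarithmic form defining $\G$, and its residues are non-resonant \cite{Ca}. Here only finitely many residue vectors $(m_i)$ occur. So the condition that all points be simple, with residues in this list, is constructible in families. We may therefore specialize $\pi$ to a morphism defined over $\Qb$, and apply the preceding paragraph again.
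\end{proof}

A point with $\tau\ge2$ and $\Einv=\{z_1\cdots z_{\tau-1}=0\}$ is a \emph{trace point}. Along each connected component $\Gamma$ of the set of trace points, the germs $\{z_\tau=0\}$ glue to a germ of smooth invariant surface $S$, called a \emph{partial separatrix} (see \cite{CC}). Distinct partial separatrices are disjoint. The curve $\Gamma=S\cap\Einv$ is projective, is defined over $\Qb$, and has simple normal crossings in $S$. The normal bundle in $S$ of a component of $\Gamma$ is the restriction of $\OO_Y(D)$, where $D$ is the component of $\Einv$ containing it. In particular, it is defined over $\Qb$.

\subsection{Size of the Taylor coefficients}
Let $K\subset\C$ be a number field, which we enlarge when needed. Sums over the places $v$ of $K$ carry the usual weights. As in \cite{BCL}, a series $\sum c_Ix^I$ over $K$ is \emph{A-analytic} if there are $R_v\ge1$ with
\[
|c_I|_v\le R_v^{|I|+1}\quad\text{for all $I$ and $v$},\qquad \sum_v\log R_v<\infty .
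\]
Algebraic series are A-analytic by Eisenstein's theorem. Rescaling the variables at each place shows that this class is stable under products, composition and the implicit function theorem. Analogues of the next lemma are due to Bost \cite{Bo} for smooth leaves and to Druel \cite{Dr} for separatrices on surfaces.

\begin{lemma}\label{L:size}
At every $P\in\Gamma(\Qb)$, the surface $S$ is the graph of an A-analytic series in algebraic local coordinates of $Y$.
\end{lemma}

\begin{proof}
We can choose algebraic coordinates $(x,z,y)$ and a local equation $w$ of $S$ such that $(x,z,w)$ are coordinates and $x^az^bw^m$ is a first integral, with $a,m>0$ and $b\ge0$. The field $\xi=mx\de_x-aw\de_w$ is the only tangent field with $\xi(x)=mx$ and $\xi(z)=0$. So it is algebraic and defined over $K$. In almost all reductions $\xi^p-\xi$ is tangent and kills $x$ and $z$. Therefore $\xi^p=\xi$ there.

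On $n$-jets, $\xi$ is diagonalizable with integer eigenvalues in $[-an,mn]$. With $N=(a+m)n$, the projector onto the eigenvalue $-a$ is
\[
\Pi_n=\frac{\pm1}{(N!)^2}\prod_{0<|i|\le N}(\xi+a-i).
\]
Every monomial in $x,z,w$ with eigenvalue $-a$ is divisible by $w$. So the $\Pi_ny$ are the jets of a series in $K[[x,z,y]]$ equal to $w$ times a unit.

At almost all finite places, $\xi$ preserves integral series, and a product of $p$ consecutive factors of $\Pi_n$ reduces to $\xi^p-\xi=0$. The coefficients of $\Pi_ny$ thus have $p$-adic valuation at least
\[
2\lfloor N/p\rfloor-2v_p(N!)\ge-\frac{2N}{p(p-1)}.
\]
At each remaining place they grow at most exponentially in $n$. For finite places this follows from $v_p(N!)\le N$. For infinite places it holds because $\xi$ has norm $O(n)$ on $n$-jets, for the norm $\sum|c_I|r^{|I|}$ with $r$ small. Since $\sum_p\log p/p^2$ converges, $S$ has an A-analytic equation, and we solve it for $y$.
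\end{proof}

\section{Ueda classes of nodal curves}\label{S4}

For smooth curves the next statement follows from Ueda's theory \cite{U}. Related results for nodal curves are due to Koike \cite{Ko}. We need it for an arbitrary dual graph.

\begin{prop}\label{P:ueda}
Let $C$ be a connected, compact, reduced curve with normal crossings in a smooth complex surface. Suppose that $C$ has local equations $t_\alpha$ with $t_\alpha/t_\beta=1$ on $C$. Suppose also that there is a function $u$ near $C$ such that each $\varphi_\alpha=u-\log|t_\alpha|$ is plurisubharmonic and vanishes on $C$. Then $C$ belongs to a non-constant analytic family of compact curves.
\end{prop}

\begin{proof}
Assume that $t_\alpha/t_\beta=1+f_{\alpha\beta}t_\beta^r$ for some $r\ge1$. We shall prove that the class $[f_{\alpha\beta}]\in H^1(C,\OO_C)$ vanishes. The equations can then be corrected, without affecting the hypothesis, so that $r$ is replaced by $r+1$. For every $r$, the equations $t_\alpha=\varepsilon$ thus define a deformation of $C$ over $\C[\varepsilon]/(\varepsilon^{r+1})$ that is nontrivial to first order. So the Douady space has positive dimension at $C$, as required.

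\emph{Step 1: a smooth equation of $C$.}
The differences $t_\alpha^{-r}-t_\beta^{-r}$ are holomorphic and equal $-rf_{\alpha\beta}$ on $C$. A partition of unity gives a function $W$ off $C$ such that all $W-t_\alpha^{-r}$ extend smoothly, and $W$ equals one of the $t_\alpha^{-r}$ near each node. The form $\eta=\db W$ is smooth and vanishes near the nodes. By Serre duality it suffices to prove
\begin{equation}\label{E:goal}
\int_C\eta\wedge\theta=0\qquad\text{for all }\theta\in H^0(C,\omega_C).
\end{equation}
Let $t=W^{-1/r}$ be the branch with $t/t_\alpha=1$ on $C$. After rescaling, each node has a chart $\{|x|,|y|<2\}$ on which $t=xy$.

We measure forms and volumes with a Hermitian metric on $T(-\log C)$ equal to $|dx/x|^2+|dy/y|^2$ on these charts. For small $\rho$ put
\[
\ell=\log(1/\rho),\qquad \zeta=\log(t/\rho),\qquad \Sigma=\{\rho\le|t|\le2\rho\}.
\]
Write $d\zeta=a+b$, where $a=\de t/t$ is bounded and $b=\db t/t=-t^r\eta/r$. The parts of $\Sigma$ where $|x|,|y|\le1$ are the \emph{necks}, and the rest is the \emph{body}. Each neck is a union of $O(\ell)$ blocks $\{n\le-\log|x|\le n+1\}$. The form $b$ is $O(\rho^r)$ and vanishes on the necks.

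\emph{Step 2: estimates.}
The $\varphi_\alpha$ are bounded above by $o(1)$ as we approach $C$. Their means on small circles around $C$, and on the tori of the charts above, are nonnegative. It follows that, in coordinates $(z,t_\alpha/\rho)$ on the body, $u-\log\rho$ tends to $\log|t_\alpha/\rho|$ in $L^1_{\rm loc}$. Also $u-\log\rho$ is uniformly bounded in $L^1$ near the body and near each block. Being plurisubharmonic, it is uniformly bounded in $L^3$ on the body and on each block, and its gradient is bounded in $L^1$ on the body.

Let $T=dd^cu$. Let $m(\rho)$ and $M(\rho)$ be its masses on the body and on $\Sigma$. We have just seen that $m(\rho)\to0$. At a node, the mean of $\varphi_\alpha$ on tori is a bounded convex function of $(\log|x|,\log|y|)$, so its gradient is bounded for $|x|,|y|\le1$. Integrating its Laplacian shows that the mass of $T$ on $\{2^{-n}\le|x|,|y|\le1\}$ is $O(n)$. Hence $M(\rho)$ is bounded along a sequence $\rho\to0$, to which we now restrict.

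Let $\chi_0\ge0$ be a fixed bump function of $t/\rho$, supported inside $\Sigma$ and equal to $1$ on $\Sigma_0=\{4/3\le|t|/\rho\le5/3\}$. The form $\chi_0\,d\zeta\wedge d\bar\zeta$ is closed and compactly supported, and its $(1,1)$-part is $\chi_0(a\wedge\bar a-\bar b\wedge b)$. So for every plurisubharmonic $h$,
\[
\int\chi_0\,dd^ch\wedge ia\wedge\bar a=\int\chi_0\,dd^ch\wedge i\bar b\wedge b .
\]
Taking $h=u$ gives
\begin{equation}\label{E:mass}
\int_{\Sigma_0}T\wedge ia\wedge\bar a=O\big(\rho^{2r}m(\rho)\big).
\end{equation}
Next take $h=(c+\log\rho-u)^{-1}$, with a constant $c$ such that $0\le h\le1$ for $|t|\le4\rho$. Then $dd^ch\ge2h^3du\wedge d^cu$, and $dd^ch$ has bounded mass on the body. Hence $\int_{\Sigma_0}h^3|\de u\wedge a|^2=O(\rho^{2r})$. Since $\int_{\Sigma_0}h^{-3}=O(\ell)$, the Cauchy--Schwarz inequality and the bound on $b$ give
\begin{equation}\label{E:grad}
\int_{\Sigma_0}|\de u\wedge d\zeta|=O(\rho^r\ell^{1/2}).
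\end{equation}

\emph{Step 3: a test form.}
Fix $\theta\in H^0(C,\omega_C)$. On the body, let $\gamma$ be the pull-back of $\theta$ by a fixed smooth retraction onto $C$, equal to the coordinate projection near the ends of the necks. On the two branches at a node, write $\theta=c_0\,dx/x+dg_1(x)$ and $\theta=-c_0\,dy/y+dg_2(y)$, with $g_1(0)=g_2(0)=0$. On the neck put
\[
\gamma=c_0\frac{dx}x-c_0\lambda\,d\zeta+d\big((1-\lambda)g_1+\lambda g_2\big),\qquad\lambda=\lambda_0\big(-\log|x|/\ell\big),
\]
where $\lambda_0$ is smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. This defines a smooth, uniformly bounded form on $\Sigma$, with $\gamma^{0,1}=O(\rho^{1/3})$. It is closed on the body. On a neck, $d\gamma=-c_0\,d\lambda\wedge d\zeta$ with $d\lambda=O(1/\ell)$.

\emph{Step 4: conclusion.}
Let $\chi$ be a fixed smooth function of $t/\rho$ supported in $\Sigma_0$. Stokes' theorem gives
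\[
\int\chi\,\db\de u\wedge d\bar\zeta\wedge\gamma=\int\chi_\zeta\,\de u\wedge d\zeta\wedge d\bar\zeta\wedge\gamma-\int\chi\,\de u\wedge d\bar\zeta\wedge d\gamma .
\]
The $(1,1)$-part of $d\bar\zeta\wedge\gamma$ is $\bar a\wedge\gamma^{1,0}+\bar b\wedge\gamma^{0,1}$. By \eqref{E:mass} and the Cauchy--Schwarz inequality for $T$, the left side is $O(\rho^r\sqrt{mM}+\rho^rm)=o(\rho^r)$. By \eqref{E:grad}, the last integral is $o(\rho^r)$, and so is the contribution of $\gamma^{0,1}$ to the middle one. By type, the contribution of $\gamma^{1,0}$ is
\[
\int\chi_\zeta\,\de u\wedge b\wedge\bar a\wedge\gamma^{1,0}=-\frac{\rho^r}r\int\chi_\zeta e^{r\zeta}\,\de u\wedge\eta\wedge\bar a\wedge\gamma^{1,0}.
\]
This integral is taken over the body. In the rescaled coordinates $\de u$ tends weakly to $d\zeta/2$, and the other factors converge smoothly. Dividing by $\rho^r$ and passing to the limit, we obtain
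\[
\Big(\int\chi_\zeta e^{r\zeta}d\zeta\wedge d\bar\zeta\Big)\int_C\eta\wedge\theta=0 .
\]
The first factor is $-r\int\chi e^{r\zeta}d\zeta\wedge d\bar\zeta$, which is nonzero for a suitable $\chi$. This proves \eqref{E:goal}.
\end{proof}

\section{Negativity of transcendental separatrices}\label{S5}

\begin{prop}\label{P:neg}
Let $S$ be a partial separatrix which is Zariski dense in $Y$, and let $C_i$ be the components of $\Gamma=S\cap\Einv$. Then either the matrix $(C_i\cdot C_l)$ of intersection numbers in $S$ is negative definite, or an analytic family of compact curves in $S$ covers a nonempty open subset of $S$.
\end{prop}

The proof occupies this section. Suppose that the matrix is not negative definite. By the Perron--Frobenius theorem there is a divisor $C=\sum n_iC_i$, with all $n_i>0$, such that the numbers $C\cdot C_i$ are either all positive or all zero. The first case is excluded by the usual dimension count \cite{BM,Bo}. The second case requires arithmetic.

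\subsection{Auxiliary sections}
Embed $Y$ in a projective space over $K$, with hyperplane class $H$. Let $X_0$ be a linear form that does not vanish at the finitely many points where we take Taylor expansions. Let $V_j$ be the degree $j$ part of the homogeneous coordinate ring of $Y$, with a basis of monomials. Its dimension grows like $j^3$. All implied constants below are independent of $j$.

A nonzero $s\in V_j$ does not vanish identically on $S$. Let $k_i$ be the order of $s|_S$ along $C_i$. The \emph{leading coefficient} of $s$ along $C_i$ is a nonzero section of $(jH-\sum k_lC_l)|_{C_i}$, so
\begin{equation}\label{E:deg}
\sum_lk_l\,C_l\cdot C_i\le jH\cdot C_i .
\end{equation}
Fix a point $P\in C_1(K)$ which is not a node, and algebraic coordinates $(z,t)$ on $S$ at $P$ with $C_1=\{t=0\}$.

If all $C\cdot C_i>0$, multiplying \eqref{E:deg} by $n_i$ and summing gives $k_l=O(j)$ for all $l$. The leading coefficients then have degree $O(j)$, so $s|_S$ vanishes at $P$ to order $O(j)$. This gives $\dim V_j=O(j^2)$, which is absurd.

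Hence all $C\cdot C_i=0$. Let $k$ be the largest integer with $k_i\ge kn_i$ for all $i$. The numbers $k_i'=k_i-kn_i\ge0$ also satisfy \eqref{E:deg}, and one of them is bounded. Since $\Gamma$ is connected, all $k_i'=O(j)$. In particular all leading coefficients have degree at most $cj$, for a constant $c$.

We ask that the coefficients of $z^at^b$ in $s/X_0^j$ vanish for $a\le cj$ and $b<\epsilon j^2$. For $\epsilon$ small and $j$ large, these are at most $\frac12\dim V_j$ linear equations. By Lemma \ref{L:size} they have logarithmic height $O(j^2)$. Siegel's lemma \cite[Section 2.9]{BG} gives a nonzero solution $s=s_j$ over $K$ of height $O(j^2)$. The degree bound forces $k_1\ge\epsilon j^2$, so
\[
j^2=O(k).
\]
Normalize one coefficient of $s$ to be $1$, and let $\|s\|_v$ be the largest absolute value of a coefficient. At any fixed algebraic point of $\Gamma$, Lemma \ref{L:size} shows that the Taylor coefficients $c_I$ of $s/X_0^j$ on $S$ satisfy
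\begin{equation}\label{E:height}
|c_I|_v\le\|s\|_vR_v^{|I|+j},\qquad\sum_v\log R_v<\infty,\qquad\sum_v\log\|s\|_v=O(k).
\end{equation}

\begin{claim}\label{Cl:sup}
Let $Q\in\Gamma(K)$, let $T$ be a rational function over $K$ whose restriction to $S$ is a local equation of $C$ at $Q$, and let $v$ be a place. There is $c'$ such that, for every sufficiently small $v$-adic polydisc $U$ around $Q$ in $S$ and all large $j$,
\[
e^{-c'k}\le\sup_U\big|s/(X_0^jT^k)\big|_v\le e^{c'k}.
\]
\end{claim}

\begin{proof}
In suitable coordinates $T$ is a unit times a monomial, so the upper bound follows from \eqref{E:height}. Order the monomials lexicographically, first by their order along a component through $Q$. The first nonzero coefficient of $s/(X_0^jT^k)$ has degree $O(j)$. Up to the $k$-th power of a fixed number, it is a coefficient $c_I$ with $|I|=O(k)$. The product formula and \eqref{E:height} give $|c_I|_v\ge e^{-O(k)}$. Cauchy's inequality yields the lower bound, with $c'$ independent of $U$ because $j=o(k)$.
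\end{proof}

\subsection{The normal bundle is torsion}

\begin{claim}\label{Cl:ab}
Each $L_i=\OO_S(C)|_{C_i}$ is a torsion line bundle.
\end{claim}

\begin{proof}
Let $R$ be the divisor of the leading coefficient of $s$ along $C_i$. Then
\begin{equation}\label{E:R}
\deg R=O(j),\qquad R\sim\Big(jH-\sum k_l'C_l\Big)\Big|_{C_i}-kL_i .
\end{equation}
Take rational functions $(z,t)$ on $Y$ that give coordinates on $S$ at general points of $C_i$, with $t=0$ on $C_i$. Let $\phi$ be the restriction to $C_i$ of $s/(X_0^jt^{k_i})|_S$. The divisor $\operatorname{div}\phi-R$ has coefficients $O(k)$ and is supported on a fixed finite set $\Xi$. After translating $z$, we may assume that $0\notin z(\Xi)$ and that $(z,t)$ are coordinates at every point of $C_i$ over $z=0$.

Let $\beta\in K[z]$ be a fixed nonzero polynomial vanishing to high order at the finite points of $z(\Xi)$. Let $\operatorname{Nm}$ be the norm of $z:C_i\to\Pj^1$. Then $\beta^k\operatorname{Nm}\phi$ is a polynomial of degree $O(k)$. It is the product of $\beta^k$ and of the expansions of $\phi$ at the points over $0$, so it has height $O(k)$ by \eqref{E:height}. The sum of the heights of its roots is therefore $O(k)$. The points of $R$ over $z(\Xi)\cup\{\infty\}$ have bounded height. Thus $\sum_{Q\in R}h(z(Q))=O(k)$, counting multiplicities.

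Let $\|\cdot\|^2$ be a N\'eron--Tate height on the Jacobian of $C_i$, and fix $Q_0\in C_i(K)$. Since $\|Q-Q_0\|^2=O(h(z(Q))+1)$, relation \eqref{E:R} and the Cauchy--Schwarz inequality give
\[
k\|L_i\|\le\sum_{Q\in R}\|Q-Q_0\|+O(j)=O(\sqrt{jk})=o(k).
\]
So $L_i$ has height zero, and it is torsion.
\end{proof}

Replacing $C$ by a multiple affects none of the estimates. We may thus assume that every $L_i$ is trivial.

\begin{claim}\label{Cl:tor}
The line bundle $\OO_S(C)|_\Gamma$ is torsion.
\end{claim}

\begin{proof}
General hypersurfaces of large degree through the $C_l$ give a rational function on $Y$ that defines $C$ on $S$ at all nodes and at general points of $\Gamma$. Multiplying it by a suitable function invertible at the nodes of $C_i$, we obtain a rational function $T_i$ that defines $C$ at these nodes and induces a trivialization of $L_i^{-1}$. Then $\OO_S(-C)|_\Gamma$ is glued from trivial bundles by the numbers $(T_l/T_i)(e)\in K^*$, for $e\in C_i\cap C_l$.

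Fix a place $v$ and put $f_i=s/(X_0^jT_i^k)$. For a node $e\in C_i$, define
\[
\lambda_i(e)=\inf_{U\ni e}\ \limsup_{j\to\infty}\frac1k\log\sup_U|f_i|_v .
\]
This number is finite by Claim \ref{Cl:sup}, and $\lambda_i(e)=\lambda_l(e)+\log|(T_l/T_i)(e)|_v$. We show that $\lambda_i(e)$ does not depend on $e$. The product of the gluing numbers along any cycle of the dual graph then has absolute value $1$ at every place. So it is a root of unity, which proves the claim.

Choose rational functions $z,t$ that give coordinates on $S$ at every node of $C_i$, with $t=0$ on $C_i$. Expand $f_i=\sum_df_{i,d}\,t^d$, where $f_{i,d}\in K(C_i)$. There is a fixed effective divisor $B$ on $C_i$, avoiding the nodes, such that
\begin{equation}\label{E:poles}
f_{i,d}\in H^0\big(C_i,\OO((j+d)B)\big).
\end{equation}
Indeed, poles can occur only in a fixed finite set that contains no node. Near a point of this set, write $f_i=w^kX_0^{-j}\phi$. Here $\phi$ is holomorphic, and $w$ is a fixed meromorphic germ whose restriction to $C_i$ is a unit. Conjugating $\de_t$ by $w^kX_0^{-j}$ gives $\beta^{-1}$ times a holomorphic operator of order one, for a fixed germ $\beta$ not vanishing identically on $C_i$. Its $d$-th power has denominator $\beta^{2d}$, and \eqref{E:poles} follows.

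Let $e\neq e'$ be nodes of $C_i$, and let $\Delta'\subset C_i$ be a small $v$-adic disc around $e'$. Choose a nonconstant $g_0\in K(C_i)$ whose only pole is $e'$, which vanishes along $B$ and not at $e$. For $g\in H^0(\OO(nB))$, the function $gg_0^n$ is regular off $e'$. Apply the maximum principle on $\{|g_0|_v\le M\}$, with $M$ so large that $\{|g_0|_v\ge M\}\subset\Delta'$. We find a disc $\Delta$ around $e$ and a constant $A\ge1$ such that $\sup_\Delta|g|_v\le A^n\sup_{\Delta'}|g|_v$ for all $n$ and $g$. Together with \eqref{E:poles} and Cauchy's inequality, this gives, for small $r$,
\[
\sup_{\Delta\times\{|t|\le r/2A\}}|f_i|_v\le2A^j\sup_{\Delta'\times\{|t|\le r\}}|f_i|_v .
\]
Since $j=o(k)$, we get $\lambda_i(e)\le\lambda_i(e')$. Equality follows by symmetry.
\end{proof}

\subsection{Proof of Proposition \ref{P:neg}}
After taking a further multiple, $C$ has holomorphic local equations $T_\alpha$ with $T_\alpha/T_\beta=1$ on $\Gamma$. In local frames of $H$, the plurisubharmonic functions $\frac1k\log|s/T_\alpha^k|$ are locally uniformly bounded above. On overlaps they agree up to the terms $\log|T_\alpha/T_\beta|$ and an error $O(j/k)$. By Claim \ref{Cl:sup} and Hartogs' lemma, a subsequence converges in $L^1_{\rm loc}$ to plurisubharmonic functions $\varphi_\alpha$ with $\varphi_\alpha(P)>-\infty$. The functions $\varphi_\alpha+\log|T_\alpha|$ glue to a function $u$. The restrictions $\varphi_\alpha|_\Gamma$ glue too, so they are a finite constant by the maximum principle. We may take this constant to be $0$.

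We now perform semistable reduction. For $N$ sufficiently divisible, glue the coverings $t_\alpha^N=T_\alpha$ by the $N$-th roots of $T_\alpha/T_\beta$ that equal $1$ on $\Gamma$. Normalize, take the minimal resolution, and choose a connected component. On the resulting surface, the $t_\alpha$ define a reduced curve with normal crossings, and the pull-back of $u/N$ satisfies the hypothesis of Proposition \ref{P:ueda}. So this curve moves, and the images of its deformations cover an open subset of $S$. \qed

\section{The discriminant of the first transverse jet}\label{S6}

We prove Theorem \ref{Cthm}. Assume that (a) and (b) both fail. A partial separatrix is not contained in $E$, so it is Zariski dense. If a family of compact curves covered an open subset of it, the Zariski closure of this family in the Chow variety would give (b). By Proposition \ref{P:neg}, \emph{the compact curve of every partial separatrix is negative definite}.

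\subsection{A connectedness lemma}
Let $\K$ be a connected component of $\Einv$ that meets at least one partial separatrix. Let $\N$ be a small regular neighborhood of $\K$, in which the union $Z$ of $\K$ and these separatrices is a closed simple normal crossing divisor. Put $\N^*=\N\setminus Z$. The next lemma is a numerical analogue of the theorem of Kohn and Rossi \cite{KR} that a strongly pseudoconvex boundary is connected.

\begin{lemma}\label{L:conn}
Let $\N'\to\N$ be a finite covering, unramified over $\N^*$, with $\N'$ normal and connected. Then the preimage of $Z$ has exactly one non-compact irreducible component.
\end{lemma}

\begin{proof}
Locally, $\N'$ is the quotient of a polydisc by a finite diagonal group. The components of the preimage of $Z$ are therefore normal and $\Q$-Cartier. Their union is connected. The compact ones are projective. The non-compact ones are pairwise disjoint, and each meets the compact ones along a negative definite curve.

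The divisors of the local monomial first integrals agree up to positive rational factors. They define a character $\chi:\pi_1(\N')\to\Q_{>0}$. Pass to the covering defined by $\ker\chi$, with group $\Lambda$. Denote by $Z_i$ the components over $Z$ in this covering. There the local divisors glue to $F=\sum m_iZ_i$, with $m_i>0$ and $m_{\gamma i}=\chi(\gamma)m_i$. In particular $\Lambda$ acts freely on the indices. Call $i$ \emph{compact} if $Z_i$ is.

Along a compact $Z_i$, a multiple of $F$ has local equations that are first integrals. Their quotients are locally constant on $Z_i$, so $F$ is numerically trivial on $Z_i$. Put $\tau_{ijl}=m_im_jm_l\,Z_i\cdot Z_j\cdot Z_l$ if the indices are not all equal, and $\tau_{iii}=0$. Every double curve lies in a compact component. So these numbers are defined and symmetric, and
\begin{equation}\label{E:triple}
\sum_l\tau_{ijl}=0\qquad\text{for }i\ne j.
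\end{equation}

Suppose that there are at least two $\Lambda$-orbits of non-compact indices. Set $a_i=m_i^{-3/2}$ on one of them and $a_i=0$ on the others. Let $A$ be the pull-back of an ample divisor of $Y$, and put $w_{ij}=A\cdot Z_i\cdot Z_j$ for $i\neq j$. We extend $a$ to a nonnegative function on all indices, with $a_{\gamma i}=\chi(\gamma)^{-3/2}a_i$ and
\begin{equation}\label{E:harm}
\sum_{j\ne i}m_jw_{ij}(a_j-a_i)=0\qquad\text{for compact }i .
\end{equation}
To do so, consider the random walk with transition probabilities $m_jw_{ij}/d_i$, where $d_i=\sum_{j\neq i}m_jw_{ij}$. Let $a_i$ be the expected value of $a$ at the first non-compact index reached from $i$. Only the finiteness of $a_i$ needs proof.

Modulo $\Lambda$ the graph is finite and connected. So the total probability of the paths $i_0,\dots,i_n$ through compact indices, counted modulo $\Lambda$, decays exponentially in $n$. Put $\mu=m_{i_n}/m_{i_0}$. Reversing a path multiplies its probability by $m_{i_0}d_{i_0}/(m_{i_n}d_{i_n})$. This is comparable to $\mu^{-2}$, because $d_i/m_i$ is $\Lambda$-invariant. As $\mu^{-3/2}\le1+\mu^{-2}$, the expectation is finite.

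On $Z_i$ consider the compactly supported $\mathbb R$-divisor
\[
G_i=\sum_{j\ne i}m_j(a_j-a_i)Z_j|_{Z_i}.
\]
For compact $i$ we have $G_i\cdot A=0$ by \eqref{E:harm}, so $G_i^2\le0$ by the Hodge index theorem. For non-compact $i$ we have $G_i^2\le0$, with equality only if $G_i=0$. On the other hand, the exponent $-3/2$ makes each term below $\Lambda$-invariant. Summing over orbits,
\begin{align*}
2\sum_im_iG_i^2&=2\sum_{i,j,l}\tau_{ijl}(a_j-a_i)(a_l-a_i)\\
&=\sum_{i,j,l}\tau_{ijl}\big((a_j-a_i)^2+(a_l-a_i)^2-(a_j-a_l)^2\big)=0
\end{align*}
by \eqref{E:triple}. Thus $G_i=0$ for non-compact $i$, which means that $a_j=a_i$ for all neighbors $j$ of $i$. Together with \eqref{E:harm}, this shows that the neighbors of a zero of $a$ are zeros of $a$. By connectedness $a$ vanishes identically, a contradiction.
\end{proof}

\subsection{Compatible first integrals}
Let $Y^\circ$ be the complement in $Y$ of the connected components of $\Einv$ that meet no partial separatrix.

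\begin{lemma}\label{L:haef}
There are a finite surjective morphism $\kappa:Y'\to Y$, with $Y'$ smooth, and an open covering of $\kappa^{-1}(Y^\circ)$ with nonconstant holomorphic first integrals $g_\alpha$, such that:
\begin{enumerate}[label=(\roman*)]
\item near each point of an overlap, $g_\alpha=h_{\alpha\beta}\circ g_\beta$ for a local biholomorphism $h_{\alpha\beta}$ of $\C$;
\item off $\kappa^{-1}(\Einv)$, each $g_\alpha$ is locally the pull-back of a submersion defining $\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\K$ be as above. By Lemma \ref{L:conn} it meets a single partial separatrix $S$. Let $\Pi=\pi_1(\N^*)$, a finitely generated group. Let $\Pi_S\subset\Pi$ be the image of the fundamental group of a punctured tubular neighborhood of $S\setminus\Gamma$. Lemma \ref{L:conn} says that $\Pi_S$ maps onto every finite quotient of $\Pi$. Consequently, \emph{$\Pi_S$ and $\Pi$ have the same Zariski closure in every complex linear representation}. To see this, take a polynomial vanishing on $\Pi_S$, and reduce it and the representation modulo the maximal ideals of a finitely generated ring of definition.

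The character $\chi$ is trivial on $\Pi_S$, hence trivial. So the components of $Z$ carry rational multiplicities $\mu_i>0$, locally proportional to the exponents of Proposition \ref{P:model}, with multiplicity $1$ on $S$. Choose $N$ such that all $N/\mu_i$ are integers. At $P\in\K$ consider the multivalued first integral $w_P=\prod z_i^{\mu_i/N}$. Near a point $Q\in Z$ close to $P$, a branch of $w_P/w_Q$ is an invertible first integral. It is therefore a holomorphic function of the primitive monomial at $Q$, which is an integral power of $w_Q$. Thus the branches of the $w_P$ are related by elements of $\operatorname{Diff}(\C,0)$, and we get a monodromy representation $\Pi\to\operatorname{Diff}(\C,0)$.

For $P\in\Gamma$, the branches of $w_P^N$ are submersions along $S\setminus\Gamma$. So these $w_P$ are related by elements of the subgroup
\[
\mathcal D_N=\{w\mapsto w\,h(w^N)\ :\ h(0)\ne0\},
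\]
and $\Pi_S$ maps into $\mathcal D_N$. This subgroup is defined by the vanishing of Taylor coefficients, and the groups of finite jets are linear. Hence all of $\Pi$ maps into $\mathcal D_N$.

We can therefore replace each $w_P$ with $P\notin\Gamma$ by $h_P(w_P)$, for some $h_P\in\operatorname{Diff}(\C,0)$, so that all branches of all the $w_P$ are related by elements of $\mathcal D_N$. The branches of $g_P=w_P^N$ are then related by elements of $\operatorname{Diff}(\C,0)$, and they are submersions off $\K$. By Kawamata's covering lemma there is $\kappa$ such that the pull-back of each component of $\Einv\cap Y^\circ$ is divisible by the denominator of its $\mu_i/N$. The branches of the $g_P$ become holomorphic on $Y'$. Away from $\Einv$ we use arbitrary submersions defining $\G$.
\end{proof}

\subsection{Proof of Theorem \ref{Cthm}}
We may assume that $H$ is very ample. Let $B\in|H|$ be general, so that $\J_\F$ is locally free along $B$. Then $\pi^{-1}(B)\to B$ is a birational morphism of smooth surfaces. Its exceptional curve $E\cap\pi^{-1}(B)$ is a negative definite union of trees of rational curves.

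We have $\pi^{-1}(B)\subset Y^\circ$. Otherwise, some connected component of $\Einv\cap\pi^{-1}(B)$ meets no partial separatrix. Since it is simply connected, the divisors of the local first integrals glue along it. They give a nonzero exceptional divisor of square zero, which is impossible.

Let $B'\subset Y'$ be the preimage of $B$, which is smooth by Bertini's theorem. Let $\psi:B'\to B$ be the induced map, and $E'\subset B'$ the preimage of $E$. By Lemma \ref{L:haef}(i), the bundles $g_\alpha^*\Omega^1_\C$ and $g_\alpha^*\J^1_\C(\Omega^1_\C)$ glue. On $B'$ they give bundles $M$ and $\J'$ with an exact sequence
\[
0\to M^{\otimes2}\to\J'\to M\to0 .
\]
The Atiyah class of $M$ is represented by $d\log h_{\alpha\beta}'(g_\beta)$, so it comes from $H^1(M)\to H^1(\Omega^1_{B'})$. As in Bott's vanishing theorem, its square is zero. Writing $\Delta=4c_2-c_1^2$, we get $\Delta(\J')=-M^2=0$.

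By Lemma \ref{L:haef}(ii), $\J'$ is isomorphic to $\psi^*\J_\F$ off $E'$. This isomorphism is meromorphic along $E'$, since on $Y'$ each $dg_\alpha$ is a meromorphic multiple of the pull-back of a generator of $N_\F^*$. For $m$ large, take a section of $\J_\F(mH)|_B$ with finitely many zeros, none on $\pi(E)$. It induces a section with finitely many zeros of $\J''=\J'\otimes\psi^*\OO(mH)\otimes\OO(-R)$, for a divisor $R$ supported on $E'$. Thus
\[
c_2(\J'')\ge\deg\psi\cdot c_2\big(\J_\F(mH)|_B\big),\qquad c_1(\J'')=\psi^*c_1\big(\J_\F(mH)|_B\big)+R',
\]
with $R'$ supported on $E'$. As $\psi$ contracts $E'$, the divisor $R'$ is orthogonal to pull-backs and $R'^2\le0$. Therefore
\[
0=\Delta(\J'')\ge\deg\psi\cdot\big(\Delta(\J_\F)\cdot H\big),
\]
which is (c). \qed

\section{Foliations with no global foliated 1-forms}\label{S7}

Let $(X,\F)$ be as in Theorem \ref{B}. Recall that $X$ is simply connected, and that smooth complete intersections of dimension at least three have Picard group $\mathbb Z\cdot\OO(1)$ in every characteristic. The foliation is defined by $\omega\in H^0(\Omega^1_X(\delta))$, where $N_\F=\OO(\delta)$ and $\delta>0$. The hypothesis implies
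\begin{equation}\label{E:van}
H^0(X,\Omega^1_\F(k))=0\qquad\text{for all }k\le0 .
\end{equation}
By reflexivity, exterior product with $\omega$ gives
\begin{equation}\label{E:forms}
H^0(X,\Omega^1_\F)\simeq\{\theta\in H^0(X,\Omega^2_X(\delta)):\theta\wedge\omega=0\}.
\end{equation}

\subsection{Two reductions}
We first reduce the formula for $\omega$ to the case of a threefold over $\Qb$.

Suppose that $\dim X\ge4$, and let $X'\subset X$ be a general hypersurface section of degree $e>2\delta$. Then $\omega|_{X'}$ has no divisorial zeros. For $a<e$, Akizuki--Nakano vanishing shows that
\[
H^0(\Omega^i_X(a))\to H^0(\Omega^i_{X'}(a))
\]
is bijective for $i<\dim X'$ and injective for $i=\dim X'$. By \eqref{E:forms}, the restricted foliation satisfies our hypothesis. If $\omega|_{X'}$ has the required form, we lift $F_1$ and $F_2$ to $X$, and the same formula holds for $\omega$. So we may assume $\dim X=3$.

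Next, spread out $(X,\omega)$ over an irreducible $\Qb$-variety. By \eqref{E:forms} the hypothesis holds over a dense open subset, and the existence of $F_1,F_2$ is a constructible condition. So we may assume that $(X,\F)$ is defined over $\Qb$.

\subsection{An invariant surface}

\begin{lemma}\label{L:inv}
The foliation $\F$ has an invariant algebraic surface.
\end{lemma}

\begin{proof}
By \eqref{E:forms}, the vanishing \eqref{E:van} persists in almost all reductions. Suppose that such a reduction is not $p$-closed. By \cite[Section 4.3]{MP}, its $p$-curvature gives a subsheaf $\OO(k)\subset\Omega^1_\F$ and an effective divisor in $|\OO(pk+\delta)|$. For $p>\delta$ this forces $k\ge0$, contrary to \eqref{E:van}. Hence $\F$ is $p$-closed for almost all $p$. Suppose that it has no invariant surface. Then (b) or (c) of Theorem \ref{Cthm} holds.

In case (b), $\F$ is the pull-back by a dominant rational map $\phi$ of a foliation $\mathcal H$ on a smooth projective surface \cite[Section 2]{LPT}. This foliation is not algebraically integrable. We may assume that it has reduced singularities, and $K_{\mathcal H}$ is pseudo-effective by Miyaoka's theorem \cite{Br}. All exceptional curves over a reduced singularity are invariant, so a prime divisor of $X$ mapped to a singular point of $\mathcal H$ would be invariant. Thus there is no such divisor, and $\phi^*K_{\mathcal H}\to\Omega^1_\F$ is regular in codimension one. Since $\phi^*K_{\mathcal H}=\OO(k)$ with $k\ge0$, this contradicts \eqref{E:van}.

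In case (c), $\J_\F$ is not slope stable. Indeed, a stable reflexive sheaf of rank two satisfies $\Delta\cdot H\ge0$, with equality only if it is locally free and projectively flat \cite{BS}. On a simply connected manifold such a bundle is not stable. We now follow \cite[Lemma 5.1 and Proposition 5.3]{F}. There is a saturated subsheaf $L=\OO(l)\subset\J_\F$ with $2l\ge-3\delta$. Its second fundamental form is a section of $\Omega^1_\F(-3\delta-2l)$. This section vanishes, so $L$ is preserved by the partial connection. Since $l>-2\delta$, the horizontal map $L\to N_\F^*$ given by \eqref{E:jet} is nonzero. Hence $L=N_\F^*(-D)$ with $D$ invariant, and so $D=0$. Then $N_\F^*$ has a holomorphic connection, which contradicts $\delta>0$.
\end{proof}

\subsection{A rational first integral}
The next lemma also follows from \cite[Proposition 12.2]{MP} and \cite[Theorem A]{L2} when $X$ is a projective space. We give a direct proof.

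\begin{lemma}\label{L:int}
The foliation $\F$ has a nonconstant rational first integral.
\end{lemma}

\begin{proof}
Let $D=\{F=0\}$ be an invariant prime divisor, with $F$ of degree $m$. Logarithmic $1$-forms along $D$ restrict to holomorphic sections of $\Omega^1_\F$. So the flat logarithmic connection on $\OO(-\delta)$ with multivalued flat section $F^{-\delta/m}$ restricts to a partial connection. By \eqref{E:van}, this is the Bott connection. Equivalently, $\alpha=F^{-\delta/m}\omega$ is closed. It is a regular form on the cyclic covering $U\to X\setminus D$ defined by $F^{1/m}$, which is connected and affine.

Consider a logarithmic $1$-form on $U$ that is an eigenvector of the covering group. It reads $F^{k/m}\beta$, where $0\le k<m$ and $\beta$ is a rational section of $\Omega^1_X(-k)$ regular off $D$. The covering is totally ramified at the general point of $D$ and $k/m<1$, so $\beta$ is logarithmic there. By \eqref{E:van}, $\beta$ vanishes on $T_\F$. Hence the quasi-Albanese map of $U$ is constant along the leaves.

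If this map is nonconstant, it gives a rational first integral on $U$. If it is constant, then $H^1(U,\C)=0$, and $\alpha$ is the differential of a regular function. In both cases, symmetric functions of the conjugates give a first integral on $X$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Since $X$ has no holomorphic $1$-forms, the field of rational first integrals is $\C(f)$ for some $f$. It is algebraically closed in $\C(X)$. Let $G_1,G_2$, of degrees $e_1,e_2$, define distinct invariant prime divisors. By \eqref{E:van}, $d\log(G_1^{e_2}/G_2^{e_1})$ vanishes on $T_\F$, so $G_1^{e_2}/G_2^{e_1}\in\C(f)$. Hence every member of the pencil defined by $f$ has irreducible support.

At most two members are multiple, by the classical argument for Halphen's theorem. If three were, take a Galois covering of $\Pj^1$ branched at the three corresponding points, with the multiplicities as ramification indices. Its normalized pull-back to $X$ is unramified in codimension one. So it is \'etale, and hence trivial. This contradicts the fact that $\C(f)$ is algebraically closed in $\C(X)$.

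We may therefore write $f=F_1^a/F_2^b$, where the $F_i$ define prime divisors $D_i$ and all other members are reduced. Then $d_1F_1dF_2-d_2F_2dF_1$ defines $\F$ and has no divisorial zeros. After rescaling $F_1$ it equals $\omega$, and $\delta=d_1+d_2$. By the two reductions, this proves the first assertion in general.

As in Lemma \ref{L:int}, each $F_i$ gives a flat extension of $\nabla_B$ with poles on $D_i$. We obtain horizontal splittings $\sigma_i:N_\F^*(-D_i)\to\J_\F$. The two extensions are distinct, so $\sigma_1\oplus\sigma_2$ is generically bijective. Its source and target both have determinant $\OO(-3\delta)$. It is thus an isomorphism in codimension one, hence everywhere by reflexivity. \qed

\begin{ex}\label{Ex}
On $\Pj^3$ take $F_1=x_0$ and $F_2=x_0x_3+x_1x_2$, so that
\[
\omega=-(x_0x_3+2x_1x_2)dx_0+x_0x_2dx_1+x_0x_1dx_2+x_0^2dx_3 .
\]
Here $\Omega^1_\F\simeq T_\F(-1)$. This sheaf has no sections, because the coefficients of $\omega$ are linearly independent. The singular set is a pair of lines, and it contains no smooth conic. So the divisors in Theorem \ref{B} cannot always be chosen transverse.
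\end{ex}

\begin{thebibliography}{99}
\bibitem{BS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.
\bibitem{BM} F. Bogomolov and M. McQuillan, \emph{Rational curves on foliated varieties}, Foliation theory in algebraic geometry, Springer, 2016, 21--51.
\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.
\bibitem{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.
\bibitem{BCL} J.-B. Bost and A. Chambert-Loir, \emph{Analytic curves in algebraic varieties over number fields}, arXiv:math/0702593.
\bibitem{Br} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.
\bibitem{Ca} F. Cano, \emph{Reduction of the singularities of codimension one singular foliations in dimension three}, Ann. of Math. \textbf{160} (2004), 907--1011.
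\bibitem{CC} F. Cano and D. Cerveau, \emph{Desingularization of non-dicritical holomorphic foliations and existence of separatrices}, Acta Math. \textbf{169} (1992), 1--103.
\bibitem{Dr} S. Druel, \emph{A-analyticity of separatrices of foliations}.
\bibitem{F} G. Fazoli, \emph{Jets of flat partial connections II}, arXiv:2509.13510.
\bibitem{KR} J. J. Kohn and H. Rossi, \emph{On the extension of holomorphic functions from the boundary of a complex manifold}, Ann. of Math. \textbf{81} (1965), 451--472.
\bibitem{Ko} T. Koike, \emph{Ueda theory for compact curves with nodes}, arXiv:1507.00109.
\bibitem{L1} Y. Liu, \emph{Holonomy and integrability of $p$-closed foliations}, arXiv:2608.26813.
\bibitem{L2} Y. Liu, \emph{Algebraic integrability of $p$-closed corank one foliations}, arXiv:2611.39254.
\bibitem{LPT} F. Loray, J. V. Pereira and F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018), 1327--1380.
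\bibitem{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{13} (1980), 469--523.
\bibitem{MP} W. Mendson and J. V. Pereira, \emph{Codimension one foliations in positive characteristic}, J. Inst. Math. Jussieu \textbf{23} (2024), 1705--1750.
\bibitem{U} T. Ueda, \emph{On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. \textbf{22} (1983), 583--607.
\end{thebibliography}

\end{document}
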